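# The Benkart–Kang–Kashiwara conjecture and crystal bases for quantum Kac–Moody superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benkart, Kang and Kashiwara attached a category $\mathcal O_{\rm int}$ to symmetrizable contragredient Lie superalgebras whose odd simple roots are isotropic. They conjectured that its modules are completely reducible, and they constructed crystal bases for $\mathfrak{gl}(m|n)$. We prove the conjecture for all modules with weights bounded above, a restriction that is needed already for Lie algebras. We show that, after suitable odd reflections, every simple such module has a unique crystal base, and that its crystal is connected. We also classify the superalgebras that have nontrivial such modules, and the simple modules themselves.

## 1. Introduction

### 1.1. Setting

A *datum* consists of a finite set $I$ of nodes, each even or odd, a lattice $P$ with a $\mathbb Q$-valued symmetric form, linearly independent $\alpha_i\in P$ with $(\alpha_i,P)\subset\mathbb Z$, and nonzero integers $\ell_i$. We require:

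- for even $i$: $(\alpha_i,\alpha_i)=2\ell_i$, and $a_{ik}:=(\alpha_i,\alpha_k)/\ell_i\in\mathbb Z_{\le0}$ for $k\ne i$;
- for odd $i$: $(\alpha_i,\alpha_i)=0$.

The *sign* $s_i$ of a node is the sign of $\ell_i$. Distinct nodes are adjacent if $(\alpha_i,\alpha_k)\neq0$. Adjacent even nodes have the same sign. Let $Q$ be the root lattice, $Q_+$ its positive cone, and $p$ the parity. After enlarging $P$, we assume that the form is nondegenerate and that every integer tuple occurs as $((\alpha_i,\lambda))_{i\in I}$.

Put $K=\mathbb Q(q)$ and $q_i=q^{\ell_i}$. Let $U$ be the quantum superalgebra of [BKK, §2.1]. It has generators $e_i,f_i$ of weights $\pm\alpha_i$ and $t_i^{\pm1}$, with
$$[e_i,f_k]=\delta_{ik}\,\frac{t_i-t_i^{-1}}{q_i-q_i^{-1}} .$$
Its halves $U^\pm$ are free algebras modulo the radical of the standard form; this is [BKK, (2.4)]. Modules are graded by $P$ and by parity, and $t_i$ acts on $M_\mu$ by $q^{(\alpha_i,\mu)}$. We write $V(\lambda)$ for the simple module of highest weight $\lambda$, ignoring parity shifts. A subscript $J\subset I$ refers to the subdatum on $J$.

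The category $\mathcal O_{\rm int}$ consists of the modules with finite-dimensional weight spaces such that:

- for even $i$, the operators $e_i,f_i$ are locally nilpotent;
- for odd $i$, every weight $\mu$ satisfies $s_i(\alpha_i,\mu)\ge0$, and $e_iM_\mu=f_iM_\mu=0$ when equality holds.

It is closed under subquotients and tensor products. Let $\mathcal O\subset\mathcal O_{\rm int}$ consist of the modules whose weights lie in a finite union of cones $\lambda-Q_+$. A module is *nontrivial* if some $f_i$ acts on it by a nonzero operator.

The conjecture in [BKK, §2.3] is that modules in $\mathcal O_{\rm int}$ are completely reducible whenever $I$ is finite. Two comments on the formulation are needed.

First, boundedness of weights is not written in [BKK], but it cannot be dropped. For $U_q(\widehat{\mathfrak{sl}}_2)$, the loop module of a reducible indecomposable tensor product of two 2-dimensional evaluation modules is not semisimple.

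Second, [BKK, (2.1)] asks for $a_{ik}\le0$ at odd $i$ as well. This fails for $\mathfrak{gl}(m|n)$ itself when $n\ge2$, so we do not impose it.

### 1.2. Previous results

Without isotropic simple roots, crystal bases exist in general, by Kashiwara [K], Jeong [J] and Clark–Hill–Wang [CHW]. Even imaginary simple roots are treated in [JKK].

With isotropic odd roots, crystal bases of modules in $\mathcal O_{\rm int}$ have been constructed one family at a time:

- for $\mathfrak{gl}(m|n)$ in [BKK];
- for $D(2,1;\alpha)$ with integral $\alpha\le-2$ by Zou [Z];
- for $B(N,1)$ and $D(N,1)$ by Suzuki [S];
- for orthosymplectic superalgebras by Kwon [Kw1, Kw2], who also proved complete reducibility there.

Kac modules, parabolic Verma modules and $U^-$ have been treated in the general linear and orthosymplectic cases [Kw3, JKU].

If all off-diagonal Cartan entries are nonpositive, $U$ is a quantized Borcherds superalgebra [BKM], and the usual Casimir argument is available. At $q=1$, Cheng, Kwon and Wang [CKW] used super duality to obtain semisimple categories for integral matrices of this kind, also with type $A$ tails attached. Kwon [Kw2, §1] expected crystal base theory to extend to a wider class containing $F(4)$, $G(3)$ and $D(2,1;\alpha)$ with $\alpha\in\mathbb Z_{>0}$. To my knowledge, both this extension and the conjecture for general data have remained open.

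### 1.3. Results

Order $K$ by declaring $q$ to be a positive infinitesimal.

**Theorem A.** *For every datum, every module in $\mathcal O$ is completely reducible and has a positive definite polarization.*

Call a datum *coherent* if, in each connected component, all odd nodes have the same sign. Every datum with a single odd node is coherent.

**Theorem B.** *For a coherent datum, every module in $\mathcal O$ has a polarizable crystal base in the sense of [BKK]. For a simple module $V(\lambda)$ the crystal base is unique up to a scalar, and the crystal $B(\lambda)$ is connected. The connected components of $B(\lambda)\otimes B(\mu)$ are the crystals of the simple summands of $V(\lambda)\otimes V(\mu)$.*

**Theorem C.** *Suppose a connected datum has a nontrivial module in $\mathcal O$. Then it can be made coherent by finitely many odd reflections. These reflections identify the algebras $U$ and the simple modules in $\mathcal O$.*

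Thus every algebra in this setting has a Borel subalgebra for which crystal base theory works. For non-coherent Borel subalgebras we prove Theorem A, but make no claim about crystal bases.

To state the classification, take a connected coherent datum. After negating the form and the $\ell_i$ if necessary, all odd nodes are positive; if there are no odd nodes, we make all nodes positive. Let $H$ be the set of positive nodes and $T$ the set of negative nodes, so that $T$ consists of even nodes. Consider the following condition.

**(T)** $T$ is of finite type. Each odd node $j$ has at most one neighbour in $T$. If it has one, then $-\alpha_j$ restricts to the highest weight of the vector representation, or its dual, of a component of $T$ of type $A$ or $C$.

Under (T), the orbit of an odd $\alpha_j$ under the Weyl group $W_T$ is a chain $\alpha_j=\beta_1<\dots<\beta_m$. For $\lambda\in P$ put $\lambda^0=\lambda$ and
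$$\lambda^r=\begin{cases}\lambda^{r-1}-\beta_r&\text{if }(\lambda^{r-1},\beta_r)\ne0,\\ \lambda^{r-1}&\text{otherwise.}\end{cases}$$
Call $\lambda$ *$j$-dominant* if $(\lambda^m,\beta_m)\ge0$.

**Theorem D.** *A connected coherent datum has a nontrivial module in $\mathcal O$ if and only if (T) holds and $-\alpha_k$ is $j$-dominant for all odd $j$ and all $k\in H\setminus\{j\}$. In that case $V(\lambda)\in\mathcal O$ if and only if $(\alpha_i,\lambda)/\ell_i\in\mathbb Z_{\ge0}$ for all even $i$ and $\lambda$ is $j$-dominant for all odd $j$.*

In particular, Theorem B applies to $F(4)$, $G(3)$ and $D(2,1;\alpha)$ for all rational $\alpha\neq0,-1$, which confirms Kwon's expectation. It also covers indefinite types with any number of odd nodes, type $C$ tails and non-integral parameters.

The crystal bases come from a gluing argument (§3) that compares left and right derivations of $U^-$. It draws on Kashiwara's grand loop [K] and on the embeddings $B(\infty)\to B(\infty)\otimes B_i$ (see [KS]). The use of $q$-boson operators at only some of the nodes follows [Kw3, JKU]. Theorem C is proved by analysing roots at $q=1$ (§§5–7).

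## 2. Preliminaries

### 2.1. Bases

Put $E_i=q_i^{-1}t_ie_i$ and $\chi(\xi,\zeta)=(-1)^{p(\xi)p(\zeta)}q^{-(\xi,\zeta)}$. Then
$$E_if_k-\chi(\alpha_i,\alpha_k)f_kE_i=\delta_{ik}\frac{1-t_i^2}{1-q_i^2}.\tag{1}$$
If $\sigma$ is the parity operator, then $x\in\{E_i,f_i\}$ acts on a tensor product by
$$x\otimes1+\sigma^{p(i)}t_i\otimes x.\tag{2}$$

A *polarization* is a symmetric form for which distinct graded pieces are orthogonal and $E_i$ is adjoint to $f_i$. Products of polarizations are polarizations. A highest weight module with generator $v$ has a unique polarization with $(v,v)=1$. It is nondegenerate exactly when the module is simple.

Let $A\subset K$ be the local ring at $q=0$. For a positive definite space $X$, put $L(X)=\{x:(x,x)\in A\}$ and $\overline X=L(X)/qL(X)$. A subspace $Y\subset X$ gives $\overline Y\subset\overline X$. A *signed basis* is a homogeneous orthonormal basis together with its negative. If a lattice $\mathcal L\subset X$ satisfies $(\mathcal L,\mathcal L)\subset A$ and $\mathcal L/q\mathcal L$ has a signed basis, then the form is positive definite and $\mathcal L=L(X)$.

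We use the Kashiwara operators $\tilde e_i,\tilde f_i$ of [BKK, §2.3]. For positive even $i$ they send $f_i^{(n)}u$, where $E_iu=0$, to $f_i^{(n\mp1)}u$. For positive odd $i$ they are $E_i$ and $f_i$. For negative nodes they are determined by (S1) below.

A *base* of a module $X$ with positive definite polarization is a signed basis $B(X)$ of $\overline X$ such that the Kashiwara operators preserve $L(X)$ and $B(X)\cup\{0\}$. The operators $\tilde e_i,\tilde f_i$ are adjoint on $\overline X$ [BKK, Prop. 2.9], so this is the same as a polarizable crystal base. Connectedness always refers to $B(X)/\pm$.

Call a highest weight module *good* if its polarization is positive definite and it has a connected base containing the class of $v$. This base is unique, since $v$ generates it. Call a datum *good* if all highest weight modules in $\mathcal O$ are good.

Two symmetries follow directly from the formulas in [BKK, §2.3].

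**(S1)** Negating the form and all $\ell_i$ changes neither $U$ nor $\mathcal O$. On a highest weight module, let $D$ be the operator, scalar on weight spaces, with $Dv=v$ and $Df_iD^{-1}=q_if_it_i^{-1}$. The new polarization is $(D\,\cdot,D\,\cdot)$. The new Kashiwara operators are $D^{-1}\tilde e_iD$ and $D^{-1}\tilde f_iD$.

**(S2)** Exchanging $e_i$ with $f_i$ and negating weights gives a module for the datum in which $\ell_i$ is negated for odd $i$ only. This preserves $\mathcal O_{\rm int}$ and polarizations, and exchanges $\tilde e_i$ with $\tilde f_i$.

**Lemma 1.** *If all highest weight modules in $\mathcal O$ are simple, then $\mathcal O$ is semisimple.*

*Proof.* Let $\lambda$ be a maximal weight of $M$. Then $UM_\lambda$ is a direct sum of copies of $V(\lambda)$. The same holds in the restricted dual $M^\vee\in\mathcal O$, on which $E_i,f_i$ act as the transposes of $f_i,E_i$. Dualizing gives a map from $M$ onto a sum of copies of $V(\lambda)$ that is bijective in weight $\lambda$. Hence $UM_\lambda$ is a direct summand. Repeat with a complement. Only finitely many weights lie above a given one, so working downwards exhausts $M$. ∎

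### 2.2. The negative half

Let $\mathfrak f=U^-$. An element $x$ of degree $|x|\in Q_+$ has weight $-|x|$. Define
$$\partial_i(f_k)=\frac{\delta_{ik}}{1-q_i^2},\qquad \partial_i(xy)=\partial_i(x)y+\chi(\alpha_i,|x|)\,x\,\partial_i(y).$$
Let $*$ be the anti-automorphism fixing all $f_i$, and put $\partial_i^*=*\,\partial_i\,*$. The $\partial_i$ commute with the $\partial_k^*$.

The standard form on $\mathfrak f$ is symmetric, nondegenerate and $*$-invariant. It satisfies $(1,1)=1$, $(f_ix,y)=(x,\partial_iy)$ and $(xf_i,y)=(x,\partial_i^*y)$. See [L, Ch. 1]; the proofs use only that $\chi$ is a symmetric bicharacter.

For $J\subset I$, let $\mathfrak f_J$ be generated by the $f_a$ with $a\in J$, and let $\mathfrak f^J=\bigcap_{a\in J}\ker\partial_a^*$. Put $F_ax=f_ax-\chi(\alpha_a,|x|)xf_a$.

**Lemma 2.**

(a) *Multiplication $\mathfrak f^J\otimes\mathfrak f_J\to\mathfrak f$ is an isometric isomorphism.*

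(b) *With $f_a,E_a$ acting by $F_a,\partial_a$, the algebra $\mathfrak f^J$ is a polarized $U_J$-module. It is a quotient of the tensor algebra of $\bigoplus_{k\notin J}V_J(-\alpha_k)$.*

(c) *Under (a), left multiplication by $f_i$ and the operator $\partial_i$ act by (2) if $i\in J$. They act on the first factor alone if $i\notin J$.*

*Proof.* By the Leibniz rules, $\mathfrak f^J$ is a subalgebra containing $f_k$ for $k\notin J$. It is stable under all $\partial_i$ and under $F_a$ for $a\in J$.

Let $R\subset\mathfrak f^J$ be generated from $1$ by these $F_a$ and by left multiplication by these $f_k$. Then $R\mathfrak f_J$ is a left ideal containing $1$, so it equals $\mathfrak f$. For $x\in\mathfrak f^J$, $y\in\mathfrak f_J$ and $a\in J$ we have $\partial_a^*(xy)=x\,\partial_a^*y$. Applying these derivations repeatedly gives injectivity in (a), and gives $(xy,x'y')=(x,x')(y,y')$. This proves (a) and shows $R=\mathfrak f^J$.

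The Leibniz rule gives (1) for $\partial_a,F_b$. Under $\mathfrak f^J\cong\mathfrak f/\sum_{a\in J}\mathfrak ff_a$, the operator $F_a$ is left multiplication by $f_a$. So the $F_a$ satisfy the relations of $\mathfrak f_J$, and their adjoints $\partial_a$ satisfy the corresponding relations for the $E_a$. Both $F_a$ and $\partial_a$ obey the same Leibniz rule, so multiplication on $\mathfrak f^J$ is $U_J$-linear.

The part of $\mathfrak f^J$ with degrees in $\alpha_k+Q_J$ is generated by the highest weight vector $f_k$ and has a nondegenerate form. It is therefore $V_J(-\alpha_k)$. These parts generate $R$ as an algebra, which proves (b). Part (c) is immediate. ∎

## 3. The gluing theorem

In this section $I=H\sqcup T$, where $H\neq\emptyset$ consists of positive nodes and $T$ is a possibly empty set of negative even nodes of finite type. By [K] and (S1), $T$ is good. Put $T_j=T\cup\{j\}$ for $j\in H$.

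The *depth* of a weight $\lambda-\sum n_i\alpha_i$ below a fixed $\lambda$ is $\sum_{j\in H}n_j$. Integer subscripts denote depth, and subspaces inherit it.

### 3.1. Boson modules

For $T\subset J\subset I$, a *boson $J$-module* is a graded $\mathfrak f_J$-module with operators $E_i$ ($i\in J$) satisfying (1), **with $t_j$ replaced by $0$ for $j\in H$**. We require finite-dimensional weight spaces, weights bounded above, and integrability for $T$. Polarizations, Kashiwara operators, bases and goodness are defined as before.

By (2), the product $X\otimes Y$ is a boson module if $X\in\mathcal O$ and $Y$ is a boson module. It is also a boson module if $X$ is a boson module and $Y$ is a finite-dimensional $U_T$-module. In the second case the nodes of $H$ act on $X$ alone.

Put
$$N=\mathfrak f^T,\qquad N^j=N\cap\mathfrak f_{T_j},\qquad X^j=\mathfrak f^{T_j}.$$
Left multiplication by $f_k$ and the operators $\partial_k$, for $k\in H$, extend the $U_T$-action on $N$ to a boson $I$-module structure. Each $N_l$ is finite-dimensional. By Lemma 2,
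$$N=X^j\otimes N^j\tag{3}$$
as polarized boson $T_j$-modules, and the other nodes of $H$ act on $X^j$ alone.

As an $\mathfrak f$-module, $N\otimes V_T(\nu)$ is $\mathfrak f\otimes_{\mathfrak f_T}V_T(\nu)$. It is thus a highest weight boson module, and likewise for $N^j\otimes V_T(\nu)$.

**Lemma 3.**

(a) *Suppose all simple highest weight modules of a given kind (in $\mathcal O$, or boson) are good. Then a module $X$ of that kind with a base is an orthogonal sum of simple modules, whose bases are the components of $B(X)$. In particular, the submodule generated by $X_{<l}$ has as a base the union of the components that meet depth $<l$.*

(b) *Tensor products of bases are bases, both in $\mathcal O$ and in the two cases above. Consider $X\otimes N$ or $X\otimes N^j$ with $X\in\mathcal O$. If a Kashiwara operator $x$ does not kill $b\in B(X)$, then $x(b\otimes1)=xb\otimes1$.*

(c) *Let $T_j$ be good, and let $X$ be a polarized direct sum of $U_{T_j}$-modules in $\mathcal O$. Suppose $X_{\le l}$ has a base $B$ as a $U_T$-module. Suppose also that $Y=U_{T_j}X_{<l}$ has a base whose part of depth $\le l$ lies in $B$. Then $U_{T_j}X_{\le l}$ has a base extending $B(Y)$ whose part of depth $\le l$ is $B$.*

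*Proof.* (a) Lift the base elements of a maximal weight to orthogonal vectors, by Gram–Schmidt. Their norms lie in $1+qA$. They generate mutually orthogonal highest weight modules, which are simple by positivity. By goodness, their bases are the components of $B(X)$ through those elements. The remaining elements form a base of the orthogonal complement. Repeat.

(b) In $\mathcal O$, and for nodes of $T$, this is [BKK, Prop. 2.8]. It remains to treat $j\in H$ on the product of $X\in\mathcal O$ with a boson module.

For odd $j$, formula (2) shows that modulo $q$ the operators act on the first factor if its weight pairs positively with $\alpha_j$. Otherwise they act on the second factor, up to sign.

For even $j$, apply (a) in rank one to reduce to the product of an $\mathfrak{sl}_2$-string $V(a)$ with a boson string. On each weight space its Kashiwara operators are the $q$-adic limits of those of $V(a)\otimes V(n)$ as $n\to\infty$. Indeed, $f_j$ is independent of $n$, and the surjections $E_j$ converge to a surjection, so their kernels converge. Hence the usual tensor product rule holds.

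The last assertion follows from these rules.

(c) The orthogonal complement $X'$ of $Y_l$ in $X_l$ is a $U_T$-module with base $B_l\setminus B(Y)$. It is orthogonal to $f_jX_{l-1}$, so $E_jX'=0$. Decompose $X'$ by (a). Its highest weight vectors generate good $U_{T_j}$-modules, orthogonal to each other and to $Y$. Add their bases to $B(Y)$. ∎

### 3.2. Statement and proof

**Theorem 4.** *Assume that for every $j\in H$:*

- **(G1)** *$T_j$ is good;*
- **(G2)** *the boson $T_j$-module $N^j\otimes V_T(\nu)$ is good for all $T$-dominant integral $\nu$;*
- **(G3)** *$V_{T_j}(-\alpha_k)\in\mathcal O$ for all $k\in H\setminus\{j\}$.*

*Then the datum is good. Moreover, $V(\lambda)\in\mathcal O$ if and only if $V_{T_j}(\lambda)\in\mathcal O$ for all $j\in H$.*

*Proof.* By (G3) and Lemma 2, each $X^j$ is a direct sum of $U_{T_j}$-modules in $\mathcal O$. By (G1) and (G2), Lemma 3(a) applies to both kinds of $T_j$-module.

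**Step 1: a base of $N$.** We construct a signed basis $B$ by induction on depth, starting from $B_0=\{\pm1\}$. The hypothesis at stage $l\ge1$ is that $N_{<l}$ is positive definite with signed basis $B_{<l}$, and that:

1. For every $i\in H$, the module $Y^i=U_{T_i}X^i_{<l}$ has a base such that $B(Y^i)\otimes B(N^i)$ equals $B_{<l}$ in depth $<l$.
2. Every element of $B_{<l}$ of positive depth lies in $B(Y^i)\otimes B(N^i_{>0})$ for some $i$.

Put $Z^i=Y^i\otimes N^i$. This is a boson $T_i$-module with a base, and it contains $N_{<l}$. Let $S^i\subset Z^i$ be the boson $T_i$-submodule generated by $N_{<l}$, and let
$$R^i=(X^i\otimes N^i_{>0})_l\subset Z^i_l .$$
Both inherit bases from $Z^i$; for $R^i$ this is a base as a $U_T$-module. Call the elements of $B(S^i)_l$ *left candidates* and those of $B(R^i)$ *right candidates*.

By Lemma 3(b), an element $y\otimes1$ of $B(Z^i)$ is connected to $y_0\otimes 1$, where $y_0$ is the highest element of the component of $y$. Since $y_0$ has depth $<l$, every element of $B(Z^i)_l$ is a left or a right candidate. Put
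$$\mathcal L_S=\sum_iL(S^i_l),\qquad\mathcal L_R=\sum_iL(R^i),\qquad\mathcal L=\mathcal L_S+\mathcal L_R=\sum_iL(Z^i_l).$$
Since $S^i_l=U_T^-f_iN_{l-1}$, the finitely generated $A$-module $\mathcal L$ spans $N_l$. Each candidate has an image in $\mathcal L/q\mathcal L$.

*Claim 1. We have $(\mathcal L_S,\mathcal L_R)\subset A$. A left and a right candidate are either orthogonal modulo $q$, or have the same image up to sign.*

Compare $S^j$ with $R^i$. If $i=j$, both sets of candidates lie in $B(Z^i)$, and the claim is clear.

If $i\ne j$, the boson $T_j$-action preserves each summand of the orthogonal decomposition $N=\bigoplus_mX^i\otimes N^i_m$. Hence $S^j=\bigoplus_mS^j[m]$. Its base splits accordingly, because $B_{<l}$ does.

The summand $S^j[0]$ is orthogonal to $R^i$ and contains $X^i_{<l}$. For $m>0$, the boson $T_j$-module $S^j[0]\otimes N^i_m$ has a tensor product base. This base consists of elements of $B_{<l}$ in depth $<l$, and of elements of $B(R^i)$ in depth $l$. The submodule generated by its part of depth $<l$ is $S^j[m]$. Therefore
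$$S^j[m]_l\subset R^i,\qquad B(S^j[m])_l\subset B(R^i)\qquad(m>0).\tag{4}$$
This proves the claim.

*Claim 2. Every left candidate has the same image as some right candidate.*

Let $c\in B(S^j)_l$, and let $t\in B_{<l}$ be the highest element of its component. If $t=\pm1$, then $c\in1\otimes B(N^j)$ is a right candidate.

Otherwise $t\in B(Y^i)\otimes B(N^i_{>0})$ for some $i$. If $i\ne j$, apply (4). If $i=j$ and $c$ is not a right candidate, then $c=y\otimes1$. Its component contains $y_0\otimes1$ as above, and $y_0\otimes 1$ is the class of a highest weight vector of $Z^j$. So $t=\pm y_0\otimes1$, a contradiction.

Thus $\mathcal L=\mathcal L_R+q\mathcal L$, and $\mathcal L=\mathcal L_R$ by Nakayama's lemma.

*Claim 3. $\mathcal L_S=\mathcal L_R$.*

Let $C$ be the space of $T$-highest vectors of $N_l$. It is the depth $l$ part of $\bigcap_{a\in T}(\ker\partial_a\cap\ker\partial_a^*)$, so $*$ preserves it. The $U_T$-module $N_l$ is semisimple, so the form is nondegenerate on $C$.

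The orthogonal complement of $C\cap S^i_l$ in $C$ is $C\cap\ker\partial_i$, because $S^i_l=U_T^-f_iN_{l-1}$. The orthogonal complement of $C\cap R^i$ in $C$ is $C\cap X^i=C\cap\ker\partial_i^*$. So $*$ maps $C\cap S^i_l$ isometrically onto $C\cap R^i$.

Let $\mathrm{pr}:N_l\to C$ be the orthogonal projection. If $Y\subset N_l$ is a $U_T$-submodule with a base, then $\mathrm{pr}\,L(Y)=L(C\cap Y)$ by Lemma 3(a), and this lattice generates $L(Y)$ under the $\tilde f_a$ with $a\in T$. Hence
$$*(\mathrm{pr}\,\mathcal L_S)=\mathrm{pr}\,\mathcal L_R\supset\mathrm{pr}\,\mathcal L_S .$$
Since $*$ is an involution, equality holds. Applying the $\tilde f_a$ proves the claim.

By the three claims, $(\mathcal L,\mathcal L)\subset A$, and the images of the left candidates form a signed basis $B_l$ of $\mathcal L/q\mathcal L$. A right candidate has norm $1$, so it is not orthogonal to all of $B_l$. By Claim 1 it belongs to $B_l$.

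Thus $N_l$ is positive definite, and $B_l$ is a $U_T$-base containing every $B(Z^i)_l$. Claim 2 gives property 2 at the next stage. The set $B_l\setminus B(R^i)$ is a $U_T$-base of $X^i_l$, so Lemma 3(c) gives property 1.

This completes the induction. By (3), $B$ is a base of $N$, and
$$B_l=\bigcup_{j\in H}B(S^j)_l\qquad(l>0).\tag{5}$$

**Step 2: highest weight modules.** Let $M\in\mathcal O$ have highest weight vector $v$ of weight $\lambda$. We do not assume that $M$ is simple.

The boson module $N(\lambda)=N\otimes V_T(\lambda)$ has a base by Step 1. The vector $v\otimes1\in M\otimes N$ generates $V_T(\lambda)$ under $U_T$, so there is an $\mathfrak f$-linear map
$$\Phi:N(\lambda)\to M\otimes N$$
sending the generator to $v\otimes1$. By (1) it commutes with the $E_i$. It therefore preserves the forms.

The hypothesis at stage $l\geq 1$ is:

1. $M_{<l}$ is positive definite, with a signed basis $B(M)_{<l}$.
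2. For each $j\in H$, the module $M^j=U_{T_j}M_{<l}$ has a base that equals $B(M)_{<l}$ in depth $<l$.
3. $\Phi$ maps $B(N(\lambda))_{<l}$ into $B(M)_{<l}\otimes B(N)$, and the image contains $B(M)_{<l}\otimes1$.

This holds for $l=1$ by (G1). Put $\mathcal L=\sum_jL(M^j_l)$, which spans $M_l$.

Let $N(\lambda)^j$ be the boson $T_j$-submodule generated by $N(\lambda)_{<l}$. Its part of depth $l$ is $U_T(f_jN_{l-1}\otimes V_T(\lambda))=S^j_l\otimes V_T(\lambda)$. By (5), the bases of these submodules cover $B(N(\lambda))_l$.

The map $\Phi$ sends $N(\lambda)^j$ into $M^j\otimes N$ and commutes with Kashiwara operators. The bases of $N(\lambda)^j$ and $M^j$ are generated by their parts of depth $<l$. So property 3 and Lemma 3(b) give
$$B(M^j)\otimes1\subset\Phi\big(B(N(\lambda)^j)\big)\subset B(M^j)\otimes B(N).\tag{6}$$
In particular, $\Phi$ maps $L(N(\lambda)_l)$ into
$$\mathcal L'=(\mathcal L\otimes1)\oplus\big(L(M_{<l})\otimes L(N)\big)_l .$$

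Let $c,c'$ lift elements of $B(M^j)_l$ and $B(M^k)_l$. Such lifts generate $\mathcal L$. By (6), there are lifts $b,b'$ of base elements of $N(\lambda)$ with $\Phi b\equiv c\otimes1$ and $\Phi b'\equiv c'\otimes1$ modulo $q\mathcal L'$. Hence
$$(c,c')-(b,b')\in q\big(A+(\mathcal L,\mathcal L)\big).$$
Nakayama's lemma gives $(\mathcal L,\mathcal L)\subset A$, and then $(c,c')\equiv(b,b')\bmod q$.

If this residue is nonzero, then $b\mp b'\in qL(N(\lambda))$, and so $c\mp c'\in q\mathcal L$. The classes of all these lifts therefore form a signed basis $B(M)_l$ of $\mathcal L/q\mathcal L$. It is stable under the Kashiwara operators of $T$. Lemma 3(c) and (6) give the hypothesis at stage $l+1$.

Thus $M$ is positive definite and has a base. Every element of positive depth is connected, within some $T_j$, to one of smaller depth. The part of depth $0$ is connected. So $M$ is good.

**Step 3: the criterion.** The submodule $U_{T_j}v\subset V(\lambda)$ is a sum of weight spaces, so its form is nondegenerate and it is $V_{T_j}(\lambda)$. This gives necessity.

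Conversely, the map $X^j\otimes V_{T_j}(\lambda)\to V(\lambda)$, $x\otimes u\mapsto xu$, is surjective by Lemma 2(a). It is $U_{T_j}$-linear. For $f_a$ this is the definition of $F_a$. For $E_a$, commuting $E_a$ past $x$ by (1) gives $\chi(\alpha_a,|x|)xE_a+\partial_ax$ plus a multiple of $(\partial_a^*x)t_a^2$, and $\partial_a^*x=0$. Hence $V(\lambda)$ satisfies the conditions of $\mathcal O_{\rm int}$ at all nodes of each $T_j$. ∎

## 4. Verifying (G1) and (G2)

**Corollary 5.** *Suppose all nodes are positive and $(\alpha_i,\alpha_k)\le0$ for $i\ne k$. Then the datum is good. Moreover, $V(\lambda)\in\mathcal O$ if and only if $(\alpha_i,\lambda)/\ell_i$ is nonnegative for all $i$ and integral for even $i$.*

*Proof.* Apply Theorem 4 with $T=\emptyset$. For one even node, the highest weight modules in $\mathcal O$ are the finite-dimensional simple ones. For one odd node they are spanned by $v$ and $fv$, with $fv=0$ exactly when $(\alpha,\lambda)=0$. In these modules and in $N^j$, the nonzero vectors $f^{(n)}v$ have norm in $1+qA$. This gives (G1) and (G2), and (G3) follows from the hypothesis. ∎

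**Lemma 6.** *Condition (T) implies (G1) and (G2). It also implies that $N^j$ is finite-dimensional for odd $j$.*

*Proof.* If $j$ has no neighbour in $T$, all the modules concerned are outer tensor products of a rank one module with a $U_T$-module, and the claims follow. This includes all even $j$. Assume now that $j$ is odd and has a neighbour in $T$.

The algebra $N^j$ is generated by $W=V_T(-\alpha_j)$. Since $f_j^2=0$, multiplication kills the submodule of $W\otimes W$ generated by $f_j\otimes f_j$. At $q=1$ this submodule specializes to $S^2W$, which is irreducible for a vector representation of type $A$ or $C$. By semicontinuity, $\dim N^j\le\dim\Lambda W<\infty$.

A highest weight $U_{T_j}$-module $M\in\mathcal O$ is a quotient of $N^j\otimes V_T(\lambda)$ as a vector space, so it is finite-dimensional. By (S2) and (S1), it becomes a module in $\mathcal O$ for a datum as in Corollary 5. It is semisimple by Lemma 1 and indecomposable, hence simple. So it has a connected base. Transporting this base back and rescaling shows that $M$ is good. This is (G1).

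For (G2), choose $\nu_n$ with the same pairings as $\nu$ on $T$ and with $(\alpha_j,\nu_n)=n$. The $U_{T_j}$-module parabolically induced from $V_T(\nu_n)$ has underlying $\mathfrak f_{T_j}$-module $N^j\otimes V_T(\nu)$. For large $n$ all its weights pair positively with $\alpha_j$. It then lies in $\mathcal O$ and is good.

Only $E_j$ and the form depend on $n$. They are polynomial in $q^{2n}$, with constant terms the boson operator and the boson form. The boson form is nondegenerate by Lemma 2. Since the space is finite-dimensional, for large $n$ the boson form is also positive definite and defines the same lattice and the same reduced form. The Kashiwara operators agree modulo $q$ on this lattice. This is (G2). ∎

## 5. Constraints from the classical limit

In §§5–7 the datum is connected, and $M\in\mathcal O$ is a nontrivial module of highest weight $\lambda$. Thus $(\lambda,Q)\neq0$.

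Let $\mathfrak g$ be the contragredient Lie superalgebra of the datum, with root system $\Delta$ (see [M, Ch. 5]). Let $\Omega$ be the set of weights of its simple module $L(\lambda)$. The contravariant form specializes at $q=1$, so $\Omega$ is contained in the set of weights of $M$.

If $(\alpha_i,\Omega)\ne0$, then $\alpha_i$ is a difference of two elements of $\Omega$. Hence $(\alpha_k,\Omega)\ne0$ for all neighbours $k$ of $i$. By connectedness, every simple root is a difference of two elements of $\Omega$.

For each $\gamma\in\Delta$, the invariant form provides $x_\gamma\in\mathfrak g_\gamma$ and $y_\gamma\in\mathfrak g_{-\gamma}$ whose bracket acts on weight $\mu$ by $(\gamma,\mu)$. In particular, for roots $\beta,\gamma$,
$$(\beta,\gamma)\ne0\ \text{ and }\ \gamma-\beta\notin\Delta\cup\{0\}\quad\Longrightarrow\quad\gamma+\beta\in\Delta\cup\{0\}.\tag{7}$$

Let $s=\pm$. Call $\xi\in Q$ *$s$-signed* if $s(\xi,\mu)\ge0$ for all $\mu\in\Omega$. Call an even positive root $\eta$ *$s$-integrable* if $s(\eta,\eta)>0$ and all $\eta$-strings in $\Omega$ are finite. An odd simple root $\alpha_i$ is $s_i$-signed, and an even one is $s_i$-integrable. Write $r_\eta$ for the reflection in $\eta$.

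**Lemma 7.**

(a) *Let $\eta$ be integrable. Then $r_\eta\Omega=\Omega$, and $\eta$ is not signed. For $\xi\in Q$, the number $2(\xi,\eta)/(\eta,\eta)$ is an integer. It is nonpositive if $\xi\in\Delta$ and $\xi-\eta\notin\Delta\cup\{0\}$.*

(b) *If $\xi$ is $s$-signed and $\eta$ is an even positive root with $s(\xi,\eta)>0$, then $\eta$ is integrable.*

(c) *If $\beta,\gamma$ are $s$-signed positive odd isotropic roots and $\gamma-\beta\notin\Delta\cup\{0\}$, then $s(\beta,\gamma)\le0$.*

(d) *A $+$-integrable root and a $-$-integrable root are orthogonal.*

(e) *Let $\Sigma$ be a finite set of $(-s)$-integrable roots. There is no infinite sequence of $s$-signed vectors $\xi_t$ in which each $\xi_{t+1}-\xi_t$ is a positive integer multiple of an element of $\Sigma$.*

*Proof.* (a) Under $x_\eta,y_\eta$, the module $L(\lambda)$ is a sum of finite-dimensional $\mathfrak{sl}_2$-modules. This gives all but the last assertion. For the last, assume $(\xi,\eta)\ne0$. Then $x_\xi$ acts nontrivially, so it has a nonzero component in $\mathrm{Hom}(Y,Y')$ for two such finite-dimensional modules. That component is killed by $\mathrm{ad}\,y_\eta$, so its $\mathfrak{sl}_2$-weight is nonpositive.

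(b) The $\eta$-strings are bounded above, and they are bounded below because $s(\xi,\cdot)\ge0$ on $\Omega$. If $(\eta,\eta)=0$, taking the trace of $[x_\eta,y_\eta]$ along each string gives $(\eta,\Omega)=0$. Then $(\eta,Q)=0$, a contradiction.

(c) Otherwise $\beta+\gamma$ is a root by (7), and it is integrable by (b). It is also signed, contradicting (a).

(d) Suppose such roots $\eta,\theta$ are not orthogonal. They span a nondegenerate plane. On it, $r_\eta r_\theta$ has determinant $1$ and trace
$$\frac{4(\eta,\theta)^2}{(\eta,\eta)(\theta,\theta)}-2<-2 .$$
Its eigenvalues are therefore $u,u^{-1}$ with $u<-1$. Take a weight with nonzero projection to the plane. Its orbit goes to infinity in two opposite directions, which is impossible inside $\lambda-Q_+$.

(e) Discarding an initial segment and shrinking $\Sigma$, we may assume that each element of $\Sigma$ is used infinitely often. Choose $\mu\in\Omega$ of maximal height among the weights not orthogonal to $\Sigma$. This set of weights is stable under $r_\eta$ for $\eta\in\Sigma$. Hence $s(\eta,\mu)\le0$ for all $\eta\in\Sigma$, with at least one strict inequality. Then $s(\xi_t,\mu)\to-\infty$, a contradiction. ∎

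For $i\ne k$, write $i\to k$ if $s_i(\alpha_i,\alpha_k)>0$. The source of an arrow is odd. Every edge between nodes of opposite signs is an arrow in exactly one direction.

**Lemma 8.**

(a) *Let $\beta$ be an $s$-signed positive odd isotropic root. Let $\alpha$ be an even simple root of sign $-s$ with $s(\beta,\alpha)>0$. Then $r_\alpha\beta=\beta+\alpha$.*

(b) *Every arrow joins nodes of opposite signs. Each node is the source of at most one arrow.*

*Proof.* (a) The vector $r_\alpha\beta=\beta+n\alpha$, with $n\ge1$, is again an $s$-signed odd isotropic root, and $s(\beta,r_\alpha\beta)>0$. By Lemma 7(c), $n\alpha$ is a root. So $n=1$.

(b) The first assertion follows from the definition of a datum if the target is even, and from Lemma 7(c) if it is odd.

Suppose a positive node $\beta$ has two targets $\gamma,\gamma'$. Both are negative, so $(\gamma,\gamma')\ge0$. If $\gamma$ is odd, then $\beta+\gamma$ is $+$-integrable and $(\beta+\gamma,\gamma')>0$, contradicting Lemma 7(a). The same applies to $\gamma'$. If both are even, the $+$-signed roots $\beta+\gamma$ and $\beta+\gamma'$ contradict Lemma 7(c). Negative sources are handled by (S1). ∎

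## 6. Odd reflections

Let $j$ be odd. The odd reflection at $j$ replaces $\alpha_j$ by $-\alpha_j$, replaces $\alpha_k$ by $\alpha_k+\alpha_j$ for each neighbour $k$, and fixes the other simple roots. It gives a new base of $\mathfrak g$ with the same even positive roots [KW, §1].

The quantum version is known; see [H]. We record the formulas, which do not depend on the standing assumptions of §5. Write $[e_i,f_i]=c_i(t_i-t_i^{-1})$, so that $c_i$ has sign $-s_i$. For a neighbour $k$ of $j$, put $b=(\alpha_j,\alpha_k)$ and $\varepsilon=(-1)^{p(k)}$. Define
$$e_j'=t_jf_j,\qquad f_j'=e_jt_j^{-1},\qquad t_j'=t_j^{-1},$$
$$e_k'=e_je_k-\varepsilon q^be_ke_j,\qquad f_k'=f_kf_j-\varepsilon q^{-b}f_jf_k,\qquad t_k'=t_jt_k,$$
and keep the other generators. Using $e_j^2=f_j^2=0$, one finds
$$e_je_k'=-\varepsilon q^be_k'e_j,\qquad f_jf_k'=-\varepsilon q^bf_k'f_j,$$
$$[e_k',f_j]=\varepsilon c_j(q^b-q^{-b})e_kt_j^{-1},\qquad [e_k',f_k]=c_k(1-q^{2b})e_jt_k .$$
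It follows that the new elements generate $U$ and satisfy $[e_i',f_h']=\delta_{ih}c_i'(t_i'-t_i'^{-1})$, with
$$c_j'=-c_j,\qquad c_k'=-c_jc_k(q^b-q^{-b}).\tag{8}$$

Let $v$ be the highest weight vector, of weight $\nu$, of a highest weight module that is simple or lies in $\mathcal O$. If $(\alpha_j,\nu)=0$, then $f_jv=0$. Hence the module is a highest weight module for the new generators, with highest weight vector
$$f_jv\ \text{ if }(\alpha_j,\nu)\ne0,\qquad v\ \text{ otherwise.}\tag{9}$$
The same rule holds at $q=1$.

The remaining defining relations for the new generators hold on any simple highest weight module, and so on every $V(\nu)$. They therefore hold in $U$, because $U$ acts faithfully on $\bigoplus_\nu V(\nu)$. To see faithfulness, note that in each degree the determinant of the polarization of the Verma module is a polynomial in the $t_i^2$ with nonzero constant term. So for generic $\nu$, the module $V(\nu)$ agrees with the Verma module in any prescribed finite set of degrees. Given $u\neq0$ in $U^-U^0U^+$, apply it to a vector dual to one of its $U^+$-factors of least height. The result is nonzero for generic $\nu$.

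Call the reflection *admissible* if every neighbour $k$ of $j$ is either even with $a_{kj}=-1$, or odd of sign $-s_j$. By Lemma 8, neighbours of sign $-s_j$ always satisfy this condition. Put $\ell_j'=-\ell_j$. An even neighbour becomes odd, with $\ell_k'=\ell_j$. An odd neighbour becomes even, with $\ell_k'=b$. By (8), $c_k'$ has sign $-s_k'$, so positive rescalings of the $e_k'$ restore the normalization of §1.

**Lemma 9.** *An admissible reflection yields a connected datum for which $M$ is again a highest weight module in $\mathcal O$. The old polarization of $M$ is positive definite if and only if the new one is. The reverse reflection is admissible.*

*Proof.* We begin with positivity. For $D$ as in (S1), the form $\langle x,y\rangle=(Dx,y)$ makes $e_i$ adjoint to $f_i$. It is positive definite exactly when the polarization is. Put
$$\Theta=1-c_j^{-1}t_j^{-1}f_je_j .$$
This operator is self-adjoint, and it is diagonalizable on $M_\mu$ with eigenvalues among $1$ and $q^{-2(\alpha_j,\mu)}$. It commutes with the generators at the other nodes not adjacent to $j$. Direct multiplication gives
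$$\Theta e_k'=(e_je_k-\varepsilon q^{-b}e_ke_j)\,\Theta,\qquad e_j\Theta=t_j^{-2}\,\Theta e_j .$$
The operator in parentheses is the adjoint of $f_k'$. So $e_i'$ is adjoint to $f_i'$ for $\langle\Theta x,y\rangle$, for every $i$. Since the eigenvalues of $\Theta$ are positive, the two positivity statements are equivalent.

The conditions of $\mathcal O_{\rm int}$ need checking only at the neighbours $k$ of $j$.

Suppose $k$ is odd. One of $\alpha_j,\alpha_k$ is the source of the arrow between them. As in Lemma 7(b), its sign condition makes the $(\alpha_j+\alpha_k)$-strings of weights of $M$ finite. So $e_k',f_k'$ are locally nilpotent. Lemma 7(a) shows that the new $a'_{kh}$ are nonpositive integers, so we do obtain a datum.

Suppose $k$ is even. The subdatum $\{j,k\}$ is good, by Corollary 5 or Lemma 6, together with (S1). So the restriction of $M$ to it is a sum of positive definite simple modules. Applying the $\Theta$-construction to each of them gives a positive definite form on $M$ for which $e_k'$ and $f_k'$ are adjoint. Then
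$$c_k'(t_k'-t_k'^{-1})=e_k'f_k'+f_k'e_k'$$
is positive semidefinite, and it vanishes on a weight space only if $e_k'$ and $f_k'$ do. These are the required conditions.

The last assertion is immediate from the new signs and inner products. ∎

## 7. Reduction to a coherent datum

**Proposition 10.** *Some sequence of admissible reflections makes the datum coherent.*

*Proof.* Among the data reachable by admissible reflections, call one *minimal* if it has the least number of odd nodes. We show that minimal data are coherent. We identify nodes with simple roots.

A *bridge* of length $r\ge1$ is an induced path $a_0,a_1,\dots,a_r$ such that $a_0\to a_1$, the nodes $a_1,\dots,a_r$ have the same sign, and exactly $a_0$ and $a_r$ are odd. Its *scale* is $d=|(a_0,a_1)|$. In a non-coherent datum, a shortest path between odd nodes of opposite signs is a bridge in one of its two directions. So it suffices to exclude bridges from minimal data.

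Given a bridge, put $\theta=a_0+\dots+a_r$, and let $\Sigma$ consist of $\theta$ and the even simple roots. We prove the following, first for $r=1$ and then for $r\ge2$.

> **(★)** For a bridge in a minimal datum, there is an arrow $a_r\to\gamma$ with $\gamma$ even. There is also a minimal datum with a bridge of the same length and the same set $\Sigma$, whose last node is $a_r+\gamma$ and has the same sign as $a_r$.

Iterating (★) contradicts Lemma 7(e). So (★) for length $r$ excludes bridges of that length. By (S1) we take $a_0$ positive.

**The case $r=1$.** The root $\theta$ is $+$-integrable, by (7) and Lemma 7(b).

We first show that $a_1$ has no neighbour of its own sign. Suppose otherwise. Among the bridges of length one in this datum whose last node has such a neighbour $\xi$, choose one of largest scale $d$. We have $(a_1,\xi)>0$, and $(\theta,\xi)\le0$ by Lemma 7(a). So $(a_0,\xi)<0$, that is, $\xi\to a_0$. Thus $\xi$ is odd and $\xi+a_0$ is $-$-integrable. Lemma 7(d) gives
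$$0=(\theta,\xi+a_0)=(a_0,\xi)+(a_1,\xi)+d .$$
So the bridge $\xi\to a_0$ has scale greater than $d$. By our choice, $a_0$ has no neighbour of its own sign. Its neighbours are therefore $a_1$ and sources of arrows, all odd. Reflecting at $a_0$ lowers the number of odd nodes, a contradiction.

The neighbours of $a_1$ are thus one or more odd sources and at most one target $\gamma$. The reflection at $a_1$ is admissible and changes the parity of exactly these nodes. By minimality, $a_0$ is the only source, and $\gamma$ exists and is even. The new datum is minimal and contains the bridge $-a_1\to a_1+\gamma$. The roles of $\theta$ and $\gamma$ are exchanged, so $\Sigma$ is unchanged. This proves (★).

**The case $r\ge2$.** By the first case, odd nodes of opposite signs are not adjacent. In particular, $a_1$ is the only negative neighbour of $a_0$.

Apply Lemma 8(a) repeatedly. For $1\le t<r$ it shows that $a_0+\dots+a_t$ is a $+$-signed odd isotropic root and that $(a_t,a_t)=-2(a_{t-1},a_t)$. By (7) and Lemma 7(b), $\theta$ is $+$-integrable. Lemma 7(d) gives $(\theta,a_t)=0$ for $1\le t<r$. Hence
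$$(a_{t-1},a_t)=d\quad(1\le t\le r),\qquad(\theta,\theta)=2d .$$

We now find the neighbours of $a_1,\dots,a_r$ off the bridge.

- A negative node $\xi$ off the bridge has $(a_0,\xi)=0$, $(a_t,\xi)\ge0$ and $(\theta,\xi)\le0$. So it is not adjacent to the bridge.
- If a positive odd node $\xi$ is adjacent to $a_t$, then $t<r$ and $\xi,a_t,\dots,a_r$ is a bridge. The previous item, applied to this bridge, forces $t=1$. Lemma 8(a) gives $(\xi,a_1)=d$.
- A positive even neighbour can only be the target $\gamma$ of $a_r$.

Suppose $\gamma$ exists, and put $d'=-(a_r,\gamma)>0$. We claim that $d'=d$. The $-$-signed roots $a_r+\gamma$ and $a_r+a_{r-1}$ have inner product $d-d'$. So $d'\le d$ by Lemma 7(c). If $(a_0,\gamma)=0$, then $2(\gamma,\theta)/(\theta,\theta)=-d'/d$ is an integer, so $d'=d$. Otherwise $a_r,\gamma,a_0$ is a bridge of scale $d'$, and the inequality just proved, applied to it, gives $d\le d'$.

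Put $\gamma_t=a_t+\dots+a_r$, and reflect successively at $\gamma_r,\dots,\gamma_1$. For $t<r$ we have $(\gamma_t,a_r+\gamma)=d-d'=0$. So when $\gamma_t$ is reached, it is a negative odd node whose neighbours are:

- the even node $a_{t-1}$ if $t>1$, or the odd sources $\xi\to a_1$ if $t=1$;
- the positive odd node $-\gamma_{t+1}$ if $t<r$, or $\gamma$ (if it exists) if $t=r$.

All these reflections are admissible. At the end, the affected nodes are
$$\xi+\gamma_1\ (\text{even}),\qquad-\gamma_1\ (\text{odd}),\qquad a_1,\dots,a_{r-1}\ (\text{even}),\qquad a_r+\gamma\ (\text{odd}).$$
By minimality, $a_0$ is the only $\xi$, and $\gamma$ exists. The new datum is minimal and contains the bridge $-\gamma_1,a_1,\dots,a_{r-1},a_r+\gamma$. Again $\theta$ and $\gamma$ exchange roles. This proves (★). ∎

## 8. Proofs of the main theorems

A module in $\mathcal O$ on which some $f_i$ acts nontrivially has a weight not orthogonal to $Q$. A maximal such weight is the highest weight of a nontrivial submodule. So §§5–7 apply to every connected datum with a nontrivial module in $\mathcal O$.

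**Proof of Theorem C.** Apply Proposition 10. By §6 each reflection identifies the algebras. By Lemma 9, applied in both directions, and by (9), it identifies the simple modules in $\mathcal O$. ∎

**Proof of Theorem D.**

*Necessity of (T).* Assume there is a nontrivial module. By Lemma 8, an odd node $j$ has at most one neighbour in $T$. If it has one, then $-\alpha_j$ restricts to a fundamental weight $\omega$ of a component of $T$. By connectedness, every component of $T$ arises in this way.

The orbit $W_T\alpha_j$ consists of $+$-signed roots and has least element $\alpha_j$. Starting there, repeatedly apply simple reflections of $T$ that raise the root. By Lemma 7(e) this process stops, at a greatest element. So the orbit is finite. A fundamental weight of a connected Kac–Moody diagram has a finite orbit only in finite type. Hence $T$ is of finite type.

Let $w_0$ be the longest element of $W_T$. We have $(\alpha_j,w_0\alpha_j)=(\alpha_j,w_0\alpha_j-\alpha_j)>0$. By Lemma 7(c), $w_0\alpha_j-\alpha_j$ is a root. As a weight of $T$ it equals $\omega-w_0\omega$, a sum of two fundamental weights. The only dominant roots that are not fundamental weights are $\omega_1+\omega_n$ in type $A_n$ and $2\omega_1$ in type $C_n$. This proves (T).

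*The local criterion.* Assume (T). Let $j$ be odd and let $\lambda$ be $T$-dominant integral. By Lemma 6, $V_{T_j}(\lambda)$ is finite-dimensional.

The component of $j$ in $T_j$ is the distinguished diagram of $\mathfrak{sl}(1|n)$ or $\mathfrak{osp}(2|2n)$. In these root systems, $\beta_1,\dots,\beta_m$ become simple successively under odd reflections. Reflecting at all of them gives the positive system $-w_0\Delta^+_{T_j}$. By (9), the lowest weight of $V_{T_j}(\lambda)$ is therefore $w_0\lambda^m$.

By (S1), (S2) and Corollary 5, the module lies in $\mathcal O$ exactly when $(\alpha_j,w_0\lambda^m)\ge0$. Since $w_0\alpha_j=\beta_m$,
$$V_{T_j}(\lambda)\in\mathcal O\iff\lambda\text{ is }j\text{-dominant}.\tag{10}$$

*Necessity of the condition on $-\alpha_k$.* Assume again that there is a nontrivial module. Let $j$ be odd and $k\in H\setminus\{j\}$. Put $\gamma^r=-(-\alpha_k)^r$, with the superscript as in §1.3. The simple $\mathfrak g_{T_j}$-module of highest weight $-\alpha_k$ is a subquotient of $\mathfrak g$. So by the classical version of (9), each $\gamma^r$ is a positive root.

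Suppose $(\gamma^m,\beta_m)>0$. Then $(\gamma^{m-1},\beta_m)>0$ and $\gamma^m=\gamma^{m-1}+\beta_m$. One of $\gamma^{m-1},\gamma^m$ is even, hence integrable by Lemma 7(b). We show that both are $+$-signed, contradicting Lemma 7(a).

If $k$ is odd, both are sums of $+$-signed roots. If $k$ is even, it is orthogonal to $T$, so $(\alpha_k,\beta_r)=(\alpha_k,\alpha_j)\le0$ for all $r$. Our supposition then forces $(\alpha_k,\alpha_j)<0$ and $m>1$. So both roots have the form $(\alpha_k+\beta_1)+(\text{a sum of }\beta_r\text{'s})$. Finally, $\alpha_k+\beta_1$ is $+$-signed, because it lies on the segment from $\beta_1$ to $r_{\alpha_k}\beta_1$.

*Sufficiency.* Under the stated conditions, Lemma 6 and (10) give (G1)–(G3); for even $j$, (G3) is automatic. Theorem 4 and (10) then show that **the datum is good**, and that its simple modules are as described. A nontrivial one is obtained by taking $\lambda$ dominant integral and nonzero on the even nodes, and sufficiently large on the odd nodes. ∎

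**Proofs of Theorems A and B.** Let $M\in\mathcal O$ be a highest weight module, and suppose first that the datum is connected. If $M$ is trivial, it is one-dimensional and good. Otherwise, Proposition 10 and Lemma 9 make $M$ a highest weight module in $\mathcal O$ for a coherent datum. That datum is good, by the proof of Theorem D. By Lemma 9, the original polarization of $M$ is positive definite, so $M$ is simple. If the original datum is coherent, no reflection is needed, and $M$ is good.

For a disconnected datum, $M$ is a quotient of the outer tensor product of the highest weight modules that its generator spans over the components. Positivity and goodness pass to outer tensor products. So the product is simple and equals $M$, and the same conclusions hold.

Lemma 1 now gives Theorem A. For coherent data, goodness gives the existence and connectedness assertions of Theorem B. A connected crystal base of a module with a one-dimensional weight space is unique up to a scalar [BKK, Lemma 2.7]. The assertion about tensor products follows from Lemma 3(a) and (b). ∎
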